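# Deceptiveness for general structures: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confidence ball whose radius follows an oracle rate typically fails to cover some parameters, which are called *deceptive*. In the first part we characterize, up to subpolynomial factors, the classes on which coverage is possible in the Gaussian sequence model. The class is arbitrary, the rate is any attainable Lipschitz rate, and coverage is required to survive perturbations much smaller than the rate. Three properties turn out to be equivalent: a confidence ball of optimal size exists; every single point can be tested against the distant part of the class; the class satisfies a *visible bias restriction* (VBR) for some projection structures. Thus signal detection is the only obstruction to adaptive uncertainty quantification, and projection structures suffice whenever any method does. In the second part we derive the excessive bias restriction as a special case and treat star-shaped classes and tolerant testing. We also show that stability under perturbations cannot be dropped.

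# Part I. Theory

## 1. Introduction

Consider the observation
$$Y=\theta+\sigma\xi,\qquad \theta\in\mathbb R^N,\quad \xi\sim \mathrm N(0,\mathrm I),$$
with known $\sigma>0$. Let $R(\theta)$ be a local rate at which $\theta$ can be estimated. The main example is the oracle rate of a family of subspaces $\mathbb L_I$ with projections $\mathrm P_I$ and complexities $\rho(I)$,
$$R^2(\theta)=\sigma^2+\min_I\{\|\theta-\mathrm P_I\theta\|^2+\sigma^2\rho(I)\}.\tag{1.1}$$
This covers smoothness, sparsity, clustering, shape restrictions and many other structures [4]. In *uncertainty quantification* (UQ) one looks for a ball with radius of order $R(\theta)$ at every $\theta$, which covers $\theta$ uniformly over a class $\Theta_0$. In general $\Theta_0=\mathbb R^N$ is impossible [2, 16]. For which $\Theta_0$ can it be done?

Known sufficient conditions include self-similarity [7, 11], polished tails [19], and the *excessive bias restriction* (EBR), which Belitser and Nurushev [4] formulated for general projection structures. Converse statements concern particular scales of smoothness or sparsity [7, 9, 17].

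The general results relate UQ to testing. Robins and van der Vaart [18] bound the radius from below by estimation and testing rates, and match these bounds in examples. For two nested models, adaptation is tied to a test of the *whole* smaller model [8, 13], and this composite problem is then solved case by case. Even for a simple null hypothesis, recent sharp results assume orthosymmetry [14] or regularity in a fixed orthonormal system [1]. Tolerant tests, whose null hypothesis is a ball, are studied for $\ell_p$-alternatives in [15].

## 2. The scope of the paper

### 2.1. Arbitrary classes and rates

Our main result, Theorem 4.3, answers the question above without any assumption on $\Theta_0$. In particular, $\Theta_0$ need not be convex or symmetric, and the projections in (1.1) need not commute. The theorem has two consequences.

1. If each point can be tested *separately* against the distant part of the class, then one ball has the right size at *all* points. So lower bounds for adaptive confidence balls never need a composite null hypothesis.
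2. Every non-deceptive class satisfies the VBR, a deterministic condition in terms of subspaces. This identifies the largest classes on which coverage is possible.

### 2.2. Distribution-free setting

Given independent replicates, the radius we construct is valid for all sub-Gaussian noise, with dependent coordinates and unknown variances (Theorem 4.2). Normality is used to create the replicates and to prove necessity.

### 2.3. Limitations

The equivalence loses a factor $C_\varepsilon N^\varepsilon$ in the noise level, for arbitrary $\varepsilon>0$, and a constant $C_\varepsilon$ in the radius. It therefore determines polynomial rates but not logarithmic factors. Coverage is required on a slight enlargement of $\Theta_0$; Section 8 shows that the equivalence is false without this. We make no computational claims.

### 2.4. Organization of the rest of the paper

Section 3 gives the conditions and the construction of the radius. The theorems are stated in Section 4 and proved in Section 5. Part II contains the applications.

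## 3. Preliminaries

### 3.1. Notation

Throughout, $N\ge2$. We write $\mathbb P^s_\theta$ and $\mathbb E^s_\theta$ for the law $\mathrm N(\theta,s^2\mathrm I)$ and its expectation. Procedures may be randomized. Hence the noise level can always be increased, and one observation at level $s$ can be split into $k$ independent ones at level $s\sqrt k$.

The Euclidean norm of a vector, matrix or tensor is $\|\cdot\|$, and $\|X\|_{L^2}^2=\mathbb E\|X\|^2$. The semidefinite order is $\preceq$. The letters $Z,Z',Z_i$ denote independent standard normal vectors. Constants $c,C$ may depend on $\varepsilon$ and similar fixed parameters, but never on $N$.

A *projection structure* is a finite family of subspaces $\mathbb L_I$, $I\in\mathcal I$, with weights $\rho(I)\ge1$ such that $\sum_Ie^{-\rho(I)}\le1$. Unlike in [4], the weight may be much smaller than the dimension. Put
$$\tau(\mathbb L,w)=w+\sqrt{w\dim\mathbb L},\qquad \tau(I)=\tau(\mathbb L_I,\rho(I)).$$
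This is the detection threshold of the multiple chi-square tests of Baraud, Huet and Laurent [3]. The *visible norm* of $x$ at level $s$ is
$$V_s(x)=\max\{\|\mathrm P_Ix\|:\ I\in\mathcal I,\ \|\mathrm P_Ix\|^2\ge s^2\tau(I)\},\qquad \max\varnothing=0.$$
A related notion of visibility, for coordinate counts, appears in [1].

### 3.2. Conditions

**Condition (R).** The function $R:\mathbb R^N\to[\sigma,\infty)$ is 1-Lipschitz. For some estimator $\hat\theta$ and some $M_1\ge1$,
$$\mathbb P_\theta^{2\sigma}\big(\|\hat\theta-\theta\|\le M_1R(\theta)\big)\ge0.95\quad\text{for all }\theta\in\mathbb R^N.$$

After rounding, which increases $M_1$ by at most one, $\hat\theta$ takes countably many values. We assume this below. The rate (1.1) satisfies (R) if $\dim\mathbb L_I\le\rho(I)$ and $\sum_I e^{-\nu\rho(I)}\le C_\nu$. Indeed, penalized least squares then has quadratic risk at most $CR^2(\theta)$, with $C$ depending only on $\nu$ and $C_\nu$ [6].

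Fix an arbitrary $\Theta_0\subseteq\mathbb R^N$. For $K\ge2$ define the enlargement
$$\Theta_0^K=\bigcup_{\theta\in\Theta_0}B\big(\theta,R(\theta)/K\big).$$
We compare three properties. Each becomes weaker as $s$ decreases or $K$ increases.

**CB$(s,K)$, confidence ball.** There is a data dependent ball $\hat B$ with radius $\hat r$ such that
$$\inf_{\theta\in\Theta_0^K}\mathbb P^s_\theta(\theta\in\hat B)\ge0.9,\qquad \inf_{\theta\in\mathbb R^N}\mathbb P^s_\theta\big(\hat r\le KR(\theta)\big)\ge0.9 .$$

**PT$(s,K)$, pointwise tests.** For every $a\in\mathbb R^N$ there is a test $\varphi_a$ with $\mathbb E_a^s\varphi_a\le1/3$, and with $\mathbb E^s_\theta\varphi_a\ge2/3$ whenever $\theta\in\Theta_0^K$ and $\|\theta-a\|>KR(a)$.

**VBR$(s,K)$, visible bias restriction.** For every $a\in\mathbb R^N$ there is a projection structure $\mathcal I_a$, with visible norm $V_s^a$, such that
$$R(\theta)\le K\max\{R(a),\,V^a_s(\theta-a)\}\quad\text{for all }\theta\in\Theta_0 .$$

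Informally, the VBR says the following. If $a$ is much simpler than $\theta$, then a part of the bias $\theta-a$ of size $R(\theta)$ lies in a subspace where it can be detected.

### 3.3. Construction of the data dependent radius

We split the sample, as in [18]. Besides $\hat\theta$, let $Y'=\theta+s\xi'$ and $Y''=\theta+s\xi''$ be given. Assume that $\hat\theta,\xi',\xi''$ are independent, and that both noise vectors satisfy
$$\mathbb E e^{\langle v,\xi\rangle}\le e^{\|v\|^2/2},\qquad v\in\mathbb R^N.\tag{3.1}$$
For $M\ge0$ put
$$\hat v(a)=\max_{I\in\mathcal I_a}\Big(\langle \mathrm P_I(Y'-a),\mathrm P_I(Y''-a)\rangle-3(1+M)s^2\tau(I)\Big)_+,$$
$$\hat r=3M_1K\max\big\{R(\hat\theta),\,2\hat v(\hat\theta)^{1/2}\big\}.$$

## 4. Main results

### 4.1. From one test to a lower confidence bound

An arbitrary test of $\theta=0$ may react strongly to a tiny signal, so a rejection says nothing about the size of $\theta$. The first theorem converts any test into a projection structure that measures this size.

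**Theorem 4.1.** *For every $\varepsilon\in(0,1]$ there is $c_\varepsilon\in(0,1]$ with the following property. Let $\varphi$ be a test with $\mathbb E^s_0\varphi\le1/3$, and let $U=\{x:\mathbb E^s_x\varphi<2/3\}$. Then some projection structure satisfies*
$$V_{c_\varepsilon N^{-\varepsilon}s}(x)\ \ge\ \sqrt{\varepsilon/2}\ \operatorname{dist}(x,U)\quad\text{for all }x\in\mathbb R^N .$$

### 4.2. Confidence ball under the VBR

**Theorem 4.2.** *In the setting of Section 3.3, let $R$ be positive and 1-Lipschitz, and let $\mathbb P_\theta(\|\hat\theta-\theta\|>M_1R(\theta))\le\alpha$ for all $\theta$. If VBR$(10s\sqrt{1+M},K)$ holds, then*
$$\sup_{\theta\in\Theta_0^{2K}}\mathbb P_\theta\big(\theta\notin B(\hat\theta,\hat r)\big)\le\alpha+4e^{-M},\qquad \sup_{\theta\in\mathbb R^N}\mathbb P_\theta\big(\hat r>9M_1^2KR(\theta)\big)\le\alpha+4e^{-M}.$$

### 4.3. Characterization of non-deceptive classes

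**Theorem 4.3.** *Assume Condition (R). For every $\Theta_0\subseteq\mathbb R^N$, $0<s\le\sigma$, $K\ge2$ and $\varepsilon\in(0,1]$:*

- *(i) CB$(s,K)$ implies PT$(s/\sqrt2,\,6K)$;*
- *(ii) PT$(s,K)$ implies VBR$(c_\varepsilon N^{-\varepsilon}s,\,3K/\sqrt\varepsilon)$;*
- *(iii) VBR$(43s,K)$ implies CB$(s,\,9M_1^2K)$.*

*In particular, let $N\to\infty$ with $M_1$ bounded. If one of the three properties holds for some $s=\sigma N^{-o(1)}$ and $K=N^{o(1)}$, then so do the other two.*

## 5. Proofs

The main work is Lemma 5.5: a detectable prior gives unusually large projections on some fixed subspace. The posterior covariance supplies such subspaces, but they depend on the noise. Lemmas 5.1–5.3 show that a substantial part of this covariance does not. Lemma 5.3 is a convex counterpart of the level inequalities for monotone Boolean functions [5, 20]; the analogy between the two settings is developed in [10].

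### 5.1. Technical lemmas

For a matrix $A$ and a tensor $G$, let $A^{c}G$ denote the result of applying $A$ to the $c$-th index of $G$. Let $A^{\ne c}G$ denote the result of applying $A$ to all other indices.

**Lemma 5.1.** *Let $j\ge2$, and let $G$ be a symmetric $j$-tensor depending linearly on $Z$. Let $H=H(Z)\succeq0$ satisfy $\mathbb EH\preceq\eta_j\mathrm I$, where $\eta_j=(4j^2)^{-2}$. Then, with $S=(\mathrm I+H)^{-1}$,*
$$\|G\|_{L^2}\le3j\,\|S^{\neq1}G\|_{L^2}.$$

*Proof.* Put $g=\|G\|_{L^2}$ and $\delta=\|S^{\ne c}G\|_{L^2}$. By symmetry, $\delta$ does not depend on $c$. The matrix $D=\mathrm I-S$ satisfies $0\preceq D\preceq\mathrm I$ and $D^2\preceq H$. So if $G'$ is a copy of $G$ independent of $D$, then $\|D^cG'\|_{L^2}\le\sqrt{\eta_j}\,g$.

Let $Z_\pm=(Z_1\pm Z_2)/\sqrt2$, and let the subscripts $1,2,+,-$ indicate evaluation at these vectors. Put $O=S_+^{\ne c}$. By linearity,
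$$G_1=(\mathrm I-2O)G_2+\sqrt2\,OG_++\sqrt2\,(\mathrm I-O)G_- .$$
Since $Z_+$ and $Z_-$ are independent, telescoping gives $\|(\mathrm I-O)G_-\|_{L^2}\le(j-1)\sqrt{\eta_j}\,g$. The operator $\mathrm I-2O$ is a contraction, and it commutes with $D_1^c$. Applying $D_1^c$ to the display therefore gives
$$\|D_1^cG_1\|_{L^2}\le\sqrt2\,\delta+2j\sqrt{\eta_j}\,g .$$
Telescoping once more,
$$g\le\delta+\sum_{c\ne1}\|D^cG\|_{L^2}\le\tfrac32j\delta+\tfrac12 g.\qquad\square$$

**Lemma 5.2.** *For $d\ge2$ there are $c_d,C_d>0$ with the following property. Let $T$ be a symmetric $d$-tensor, and consider the random matrix $G=T(\cdot,\cdot,Z_3,\dots,Z_d)$. If $H=H(Z_3,\dots,Z_d)\succeq0$ and $\mathbb EH\preceq c_d\mathrm I$, then*
$$\|T\|\le C_d\,\|G(\mathrm I+H)^{-1/2}\|_{L^2}.$$

*Proof.* Put $K_2=1$, $K_{j+1}=K_j/\eta_j$ and $c_d=1/K_d$. Let $\mathcal F_j$ be generated by $Z_{j+1},\dots,Z_d$, and let $G_j$ be the $j$-tensor obtained by contracting $T$ with these vectors. Define
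$$H_j=K_j\mathbb E[H|\mathcal F_j],\qquad S_j=(\mathrm I+H_j)^{-1},\qquad e_j=\mathbb E\langle G_j,S_j^{\ne1}G_j\rangle .$$
Then $e_2=\|G(\mathrm I+H)^{-1/2}\|_{L^2}^2$ and $e_d\ge2^{1-d}\|T\|^2$. It suffices to show $e_{j+1}\le9j^2e_j$.

Condition on $\mathcal F_{j+1}$. Put $Q=S_{j+1}^{1/2}$, $G'=Q^{\otimes j}G_j$ and $H'=QH_jQ$. The tensor $G'$ is symmetric and linear in $Z_{j+1}$, and
$$\mathbb E[H'|\mathcal F_{j+1}]=\eta_jQH_{j+1}Q\preceq\eta_j\mathrm I .$$
So Lemma 5.1 applies conditionally. With $S'=(\mathrm I+H')^{-1}$ we have $Q^2\preceq\mathrm I$ and
$$QS'^2Q\preceq QS'Q=(Q^{-2}+H_j)^{-1}\preceq S_j .$$
Hence $e_{j+1}=\mathbb E\|G'\|^2\le9j^2\,\mathbb E\|(S')^{\ne1}G'\|^2\le9j^2e_j$. $\square$

**Lemma 5.3.** *Let $\psi$ be a smooth convex function on $\mathbb R^N$ with $\|\nabla\psi\|\le N$ and bounded higher derivatives. For $0\le s<1$ put $A_s(z)=\mathbb E\nabla^2\psi(sz+\sqrt{1-s^2}\,Z')$. Then, for every $\delta>0$ and $s=N^{-\delta}$,*
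$$\|A_s(Z)\|_{L^2}\le C_\delta\log N\,\big(\|A_0\|+N^{-1}\big).$$

*Proof.* Let $T_j=\mathbb E\nabla^j\psi(Z)$, a symmetric tensor. The Hermite expansion reads $A_s=\sum_ls^lA^{(l)}$. Here $A^{(l)}(z)$ equals $T_{l+2}(\cdot,\cdot,z,\dots,z)/l!$ plus terms of lower degree. Bessel's inequality for $\nabla\psi$ gives
$$b_l:=\|A^{(l)}(Z)\|_{L^2}=\|T_{l+2}\|/\sqrt{l!}\le N\sqrt{l+1}.$$
This settles the case $N^\delta<4$, so assume $N^\delta\ge4$.

Put $s_0=2s$ and $\beta=\max_ls_0^lb_l$. Then $\|A_\lambda(Z)\|_{L^2}\le2\beta$ for $0\le\lambda\le s$, so it suffices to bound $\beta$. We may assume that $\beta>1/N$ and that the maximum is attained at some $k\ge1$. The bound on $b_k$ then forces $k\le8/\delta$.

*Isolating the dominant degree.* Let $\lambda=\gamma s_0$, with $\gamma\in(0,1/2]$ to be chosen. Averaging over $e\in\{\pm1\}^k$, define
$$F=\operatorname{avg}_e A_\lambda\Big(k^{-1/2}\sum_{i\le k}e_iZ_i\Big),\qquad X=\operatorname{avg}_e\,e_1\cdots e_k\,A_\lambda\Big(k^{-1/2}\sum_{i\le k}e_iZ_i\Big).$$
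Convexity gives $-F\preceq X\preceq F$. Also $\mathbb EF=A_0$ and $\|F\|_{L^2}\le2\beta$. All degrees below $k$ cancel in $X$. So, with $G=T_{k+2}(\cdot,\cdot,Z_1,\dots,Z_k)$,
$$\|X-\lambda^kk^{-k/2}G\|_{L^2}\le2\gamma^{k+1}\beta.\tag{5.1}$$

*Choosing $H$.* Round each eigenvalue of $A_0$ up to the nearest number $2^iN^{-2}$, $i=0,1,\dots$, and call the resulting matrix $\Delta$. It has $n\le C\log N$ spectral projections $\Pi_i$, and $\|\Delta\|\le2b_0+N^{-1}$. The matrix $F'=\sum_i\Pi_iF\Pi_i$ commutes with $\Delta$. It satisfies $F\preceq nF'$ and $\mathbb EF'=A_0\preceq\Delta$.

Put $H=c_{k+2}\Delta^{-1}F'$ and $Q=(\mathrm I+H)^{-1/2}$. Then $\mathbb EH\preceq c_{k+2}\mathrm I$, and
$$QFQ\preceq \frac n{c_{k+2}}\,\Delta H(\mathrm I+H)^{-1}\preceq\frac n{c_{k+2}}\,\Delta .$$
Write $X=F^{1/2}WF^{1/2}$ with a contraction $W$. Hölder's inequality for Schatten norms gives $\|XQ\|^2\le\|F\|\,\|QFQ\|$. Hence
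$$\|XQ\|_{L^2}^2\le C\beta\log N\,(b_0+N^{-1}).$$

Lemma 5.2 and (5.1) now yield
$$\gamma^k\beta=\lambda^kb_k\le C\big(\beta\log N\,(b_0+N^{-1})\big)^{1/2}+C\gamma^{k+1}\beta,$$
where $C\ge1$ depends only on $\delta$. Take $\gamma=1/(2C)$ and solve for $\beta$. $\square$

Call a prior $\pi$ *$\eta$-spread* if, for every subspace $\mathbb L$ and every $w\ge1$,
$$\pi\big(\|\mathrm P_{\mathbb L}\theta\|^2>\eta\,\tau(\mathbb L,w)\big)\le e^{-w}.$$
We write $\mathsf I(\cdot\,;\cdot)$ for mutual information.

**Lemma 5.4.** *Let the law of $\theta$ be $\eta$-spread, and let $0\preceq B\preceq\mathrm I$ be a random matrix on the same probability space. Then*
$$\mathbb E\,\theta^TB\theta\le C\eta\log N\,\big(1+\mathsf I(\theta;B)+\mathbb E\|B\|^2\big).$$

*Proof.* Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $B$. For $0\le k\le\log_2N$, let $\mathbb L_k$ be spanned by the eigenvectors with indices in $[2^k,2^{k+1})$. Let $w_k$ be the smallest $w\ge1$ with $\|\mathrm P_{\mathbb L_k}\theta\|^2\le\eta\tau(\mathbb L_k,w)$.

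Under the product of the laws of $\theta$ and $B$, we have $\mathbb Ee^{w_k/2}\le3$. So, under their joint law, the Donsker–Varadhan inequality gives $\mathbb Ew_k\le2\mathsf I(\theta;B)+2\log3$. Since $\lambda_{2^k}\le\min\{1,2^{-k/2}\|B\|\}$,
$$\theta^TB\theta\le\eta\sum_k\big(w_k+\|B\|\sqrt{w_k}\big)\le\eta\sum_k\big(2w_k+\|B\|^2\big).\qquad\square$$

**Lemma 5.5.** *Let $\pi$ be an $\eta$-spread prior with finite support in $B(0,\sqrt N)$. Suppose that the Kullback–Leibler divergence of the law of $\theta+Z$ from $\mathrm N(0,\mathrm I)$ is at least $2/9$. Then, for every $\varepsilon\in(0,1]$, we have $\eta\ge cN^{-\varepsilon}$, where $c>0$ depends only on $\varepsilon$.*

*Proof.* Let $u(t)=\mathbb E\|\mathbb E[\theta|\sqrt t\,\theta+Z]\|^2$. This function is nondecreasing and at most $N$. Let $\kappa(t)$ be the divergence of the law of $\sqrt t\,\theta+Z$ from $\mathrm N(0,\mathrm I)$. Since $\kappa(t)=\frac t2\mathbb E\|\theta\|^2-\mathsf I(\theta;\sqrt t\,\theta+Z)$, the I-MMSE formula [12] reads
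$$\kappa(t)=\tfrac12\int_0^tu(x)\,dx .$$
In particular $u(1)\ge4/9$. Taking $\mathbb L=\mathbb R^N$ in the spread condition gives $4/9\le\mathbb E\|\theta\|^2\le C\eta\sqrt N$. We may therefore assume that $N$ is large.

*Step 1: a range of slow growth.* Put $k=\lceil6/\varepsilon\rceil$, $q=N^{1/k^2}$ and $M=(3N)^{1/k}$. Since $u((2q)^k)/u(1)<M^k$, there is $t=(2q)^i$, $0\le i<k$, with $u(2qt)\le Mu(t)$. Replace $\theta$ by $\sqrt t\,\theta$, and redefine $u$ and $\kappa$ accordingly. The prior is now $t\eta$-spread, $\|\theta\|\le N$, and
$$u_1:=u(1)\ge4/9,\qquad u(2q)\le Mu_1,\qquad t\le2^kN^{1/k}.$$

Put $s=q^{-1/2}$, $Y=\theta+Z$ and $Y'=\theta+sZ'$. The function
$$\psi(y)=\log\int e^{\langle y,\vartheta\rangle-\|\vartheta\|^2/2}\,\pi(d\vartheta)$$
is convex. Its derivatives $m=\nabla\psi$ and $\Sigma=\nabla^2\psi$ are the posterior mean and covariance given $Y=y$. Let $\hat m$ and $\hat\Sigma$ be the convolutions of $m$ and $\Sigma$ with $\mathrm N(0,(1-s^2)\mathrm I)$, evaluated at $Y'$. Put
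$$\bar m=\mathbb E[m(Y)|\theta]=\mathbb E[\hat m|\theta],\qquad \bar\Sigma=\mathbb E[\Sigma(Y)|\theta]=\mathbb E[\hat\Sigma|\theta].$$
Jensen's inequality gives $\mathbb E\|\hat m\|^2\le u_1$. Gaussian integration by parts and Bessel's inequality give
$$\mathbb E\|\hat\Sigma\|^2\le\frac{u_1}{1-s^2}\le2u_1,\qquad \bar\Sigma^2\preceq\mathbb E[m(Y)m(Y)^T|\theta].\tag{5.2}$$
Next, $u_1=\mathbb E\langle\theta,\hat m\rangle\le u(q)^{1/2}\|\hat m\|_{L^2}$. Combining this with the Gaussian Poincaré inequality, conditionally on $\theta$, we obtain
$$u_1/M\le\mathbb E\|\hat m\|^2\le\mathbb E\|\bar m\|^2+\mathbb E\|\hat\Sigma\|^2.\tag{5.3}$$

*Step 2: a posterior sample.* Draw $\tilde\theta$ from the posterior given $Y$, conditionally independently of $(\theta,Y')$. It has law $\pi$. Comparing the law of $(Y,Y')$ with $\mathrm N(0,\mathrm I)\otimes\mathrm N(0,s^2\mathrm I)$ and using sufficiency, we get
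$$\mathsf I(\tilde\theta;Y')\le\mathsf I(Y;Y')\le\kappa(1+q)\le qMu_1 .$$
Let $0\preceq B\preceq\mathrm I$ be a function of $Y'$ with $\mathbb E\|B\|^2\le3u_1$. By Lemma 5.4,
$$\mathbb E\,\tilde\theta^TB\tilde\theta\le\zeta u_1,\qquad\text{where }\ \zeta=CtqM\eta\log N.\tag{5.4}$$
Taking for $B$ the projection on $\hat m$, we find
$$\mathbb E\|\bar m\|^2=\mathbb E\langle m(Y),\hat m\rangle=\mathbb E\langle\tilde\theta,\hat m\rangle\le\sqrt\zeta\,u_1.\tag{5.5}$$

*Step 3: the covariance.* Let $\Pi$ project on the eigenvectors of $\hat\Sigma$ with eigenvalue larger than 1. Take $B=\Pi+(\mathrm I-\Pi)\hat\Sigma$, which is allowed in (5.4) by (5.2). Also by (5.2),
$$\mathbb E[\tilde\theta\tilde\theta^T|\theta,Y']\succeq\bar\Sigma^2+\bar\Sigma .$$
Hence
$$\mathbb E\|\Pi\bar\Sigma\|^2+\mathbb E\langle(\mathrm I-\Pi)\hat\Sigma,\bar\Sigma\rangle\le\zeta u_1,$$
and both terms on the left are nonnegative. With $h=\|\hat\Sigma\|_{L^2}$, it follows that
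$$\mathbb E\|\bar\Sigma\|^2=\mathbb E\langle\hat\Sigma,\bar\Sigma\rangle\le h\sqrt{\zeta u_1}+\zeta u_1 .$$
On the other hand, apply Lemma 5.3 to $\psi(\theta+\cdot)$ for each $\theta$, with $\delta=1/(2k^2)$. This gives $h^2\le2\ell^2(\mathbb E\|\bar\Sigma\|^2+N^{-2})$, where $\ell=C\log N\ge1$. The two bounds together imply
$$h^2\le8\ell^4(\zeta u_1+N^{-2}).\tag{5.6}$$

Insert (5.5) and (5.6) in (5.3). For large $N$ we have $8\ell^4N^{-2}\le u_1/(2M)$, and so $\zeta\ge1/(32\ell^4M^2)$. Consequently
$$\eta\ge\frac c{tqM^3\log^5N}\ge\frac{cN^{-5/k}}{\log^5N}\ge cN^{-\varepsilon}.\qquad\square$$

**Lemma 5.6.** *In the setting of Section 3.3, fix $a$ and put $x=\theta-a$. With probability at least $1-4e^{-M}$,*
$$\tfrac14\big(V^a_{5s\sqrt{1+M}}(x)\big)^2\le\hat v(a)\le\tfrac32\|x\|^2 .$$

*Proof.* Let $\mathrm P=\mathrm P_I$ have rank $n$. The inner product in the definition of $\hat v(a)$ equals
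$$T_I=\|\mathrm Px\|^2+s\langle \mathrm Px,\xi'+\xi''\rangle+s^2\langle \mathrm P\xi',\xi''\rangle .$$
Using (3.1) twice, for $|t|<1$,
$$\mathbb Ee^{t\langle \mathrm P\xi',\xi''\rangle}\le\mathbb Ee^{t\langle \mathrm PZ,\xi'\rangle}\le(1-t^2)^{-n/2}\le\exp\frac{nt^2}{2(1-|t|)} .$$
By Chernoff's bound, outside an event of probability $4e^{-w}$,
$$\big|T_I-\|\mathrm Px\|^2\big|\le2s\|\mathrm Px\|\sqrt w+s^2(\sqrt{2nw}+w)\le\tfrac12\|\mathrm Px\|^2+3s^2\tau(\mathbb L_I,w).$$
Take $w=\rho(I)+M\le(1+M)\rho(I)$ and apply the union bound. With the stated probability, for all $I$,
$$\tfrac12\|\mathrm P_Ix\|^2-6(1+M)s^2\tau(I)\le T_I-3(1+M)s^2\tau(I)\le\tfrac32\|\mathrm P_Ix\|^2 .$$
Both claims follow. $\square$

### 5.2. Proofs of the theorems

**Proof of Theorem 4.1.** By scaling, let $s=1$.

*Step 1: a structure that sees every point outside $U$.* We construct a projection structure $\mathcal J$ such that, with $\eta=cN^{-\varepsilon}/\log N$,
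$$\|\mathrm P_Jy\|^2\le\eta\tau(J)\ \text{ for all }J\in\mathcal J\quad\Longrightarrow\quad y\in U.\tag{5.7}$$

Let $S=B(0,\sqrt N)\setminus U$. By Pinsker's inequality, every prior on $S$ satisfies the divergence assumption of Lemma 5.5. So no finitely supported prior on $S$ is $\eta_0$-spread, for a suitable $\eta_0=cN^{-\varepsilon}\le1$.

Take a $\sqrt{\eta_0}/2$-net $S_0\subseteq S$ with $\log|S_0|\le CN\log N$, and cover it greedily. At step $j$, consider the uniform prior on the remaining points. It is not $\eta_0$-spread, so there are $\mathbb L_j$ and $w_j\ge1$ such that a fraction at least $e^{-w_j}$ of these points satisfy $\|\mathrm P_{\mathbb L_j}y\|^2>\eta_0\tau(\mathbb L_j,w_j)$. Remove these points and repeat.

Comparison with the harmonic series gives $\sum_je^{-w_j}\le1+\log|S_0|$. Give $\mathbb L_j$ the weight
$$w_j+\log(2+2\log|S_0|)\le Cw_j\log N,$$
and add the space $\mathbb R^N$ with weight 1. (If $S$ is empty, use only $\mathbb R^N$.) This is a projection structure. Every $y\in S$ satisfies $\|\mathrm P_{\mathbb L_j}y\|^2>\eta_0\tau(\mathbb L_j,w_j)/4$ for some $j$. Every $y\notin B(0,\sqrt N)$ satisfies $\|y\|^2>\tau(\mathbb R^N,1)/2$. This proves (5.7).

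*Step 2: a structure that measures the distance to $U$.* Put $b=N^\varepsilon$. The *class* $i(J)$ of $J\in\mathcal J$ is the least integer $i\ge0$ with $\dim\mathbb L_J\le b^{i+1}\rho(J)$. There are at most $2/\varepsilon$ classes, and
$$\tau(J)\ge b^{i(J)/2}\rho(J).\tag{5.8}$$
For $\mathcal B\subseteq\mathcal J$, write $\mathbb L_{\mathcal B}=\sum_{J\in\mathcal B}\mathbb L_J$, with projection $\mathrm P_{\mathcal B}$. For nonempty $\mathcal B$, let $\mathcal B^+$ be $\mathcal B$ without its members of lowest class. The required structure consists of the subspaces and weights
$$\mathbb L'_{\mathcal B}=\mathbb L_{\mathcal B}\cap\mathbb L_{\mathcal B^+}^\perp,\qquad\rho'(\mathcal B)=2\sum_{J\in\mathcal B}\rho(J),\qquad\varnothing\ne\mathcal B\subseteq\mathcal J .$$
The weights are admissible, because
$$\sum_{\mathcal B}e^{-\rho'(\mathcal B)}=\prod_J(1+e^{-2\rho(J)})-1\le e^{1/e}-1<1 .$$

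Fix $x$, and choose $\mathcal A\subseteq\mathcal J$ to maximize $\|\mathrm P_{\mathcal A}x\|^2-\eta\sum_{J\in\mathcal A}\tau(J)$. Put $E=\|\mathrm P_{\mathcal A}x\|^2$ and $y=x-\mathrm P_{\mathcal A}x$. Adding $J$ to $\mathcal A$ increases the first term by at least $\|\mathrm P_Jy\|^2$. So maximality and (5.7) give $y\in U$. Comparing also with the empty set, we obtain
$$E\ge\operatorname{dist}^2(x,U),\qquad E\ge\eta\sum_{J\in\mathcal A}\tau(J).\tag{5.9}$$

We may assume $E>0$. Let $\mathcal A_i=\{J\in\mathcal A:i(J)\ge i\}$. The space $\mathbb L_{\mathcal A}$ is the orthogonal sum of the spaces $\mathbb L'_{\mathcal A_i}$ over the classes $i$ occurring in $\mathcal A$. For one such $i$, the projection of $x$ on $\mathbb L'_{\mathcal A_i}$ has squared norm at least $\varepsilon E/2$. By (5.8) and (5.9),
$$\rho'(\mathcal A_i)\le2b^{-i/2}E/\eta,\qquad \dim\mathbb L'_{\mathcal A_i}\le\sum_{J\in\mathcal A,\ i(J)=i}\dim\mathbb L_J\le b^{i/2+1}E/\eta .$$
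Hence $\tau(\mathbb L'_{\mathcal A_i},\rho'(\mathcal A_i))\le4\sqrt b\,E/\eta$. This projection of $x$ is therefore visible at every level whose square is at most $\varepsilon\eta/(8\sqrt b)$. The latter quantity is at least $c_\varepsilon^2N^{-2\varepsilon}$. $\square$

**Proof of Theorem 4.2.** First we show that $\Theta_0^{2K}$ satisfies VBR$(5s\sqrt{1+M},3K)$ with the same structures. Let $\theta_0\in\Theta_0$ and $\|\theta-\theta_0\|\le R(\theta_0)/(2K)$, so that $R(\theta)\le\frac32R(\theta_0)$. If $R(\theta_0)\le KR(a)$, the claim is clear. Otherwise some projection of $\theta_0-a$, visible at level $10s\sqrt{1+M}$, has norm at least $R(\theta_0)/K$. The same projection of $\theta-a$ is at least half as long, which gives the claim.

Now condition on $\hat\theta=a$. With total probability at least $1-\alpha-4e^{-M}$, we have $\|a-\theta\|\le M_1R(\theta)$ together with the bounds of Lemma 5.6. On this event, for $\theta\in\Theta_0^{2K}$,
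$$\|a-\theta\|\le M_1R(\theta)\le3M_1K\max\{R(a),2\hat v(a)^{1/2}\}=\hat r .$$
On the same event, for any $\theta$, we have $R(a)\le2M_1R(\theta)$ and $2\hat v(a)^{1/2}\le\sqrt6\,M_1R(\theta)$. This gives the size relation. $\square$

**Proof of Theorem 4.3.** (i) Split the observation into two at level $s$. Compute the ball $B(z,\hat r)$ from the first, and call the second $Y'$. Let $e$ be a unit vector in the direction of $z-a$. Reject if $\hat r>KR(a)$ or $\langle Y'-a,e\rangle\ge2s$. Under $a$, this has probability at most $0.13$.

Let $\theta\in\Theta_0^{6K}$ and $\|\theta-a\|>6KR(a)$. If the ball covers $\theta$ and $\hat r\le KR(a)$, then
$$\langle\theta-a,e\rangle\ge\|\theta-a\|-2KR(a)>4s .$$
So the power at $\theta$ is at least $0.87$.

(ii) Fix $a$. Apply Theorem 4.1 to the test $\varphi_a(a+\cdot)$, and let $\mathcal I_a$ be the resulting structure. It suffices to consider $\theta\in\Theta_0$ with $R(\theta)>3KR(a)$. Every $\theta'\in B(\theta,R(\theta)/K)$ belongs to $\Theta_0^K$. Since $R$ is 1-Lipschitz and $K\ge2$,
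$$\|\theta'-a\|\ge R(\theta)/2-R(a)>KR(a).$$
Thus $\operatorname{dist}(\theta-a,U)\ge R(\theta)/K$, and Theorem 4.1 gives
$$R(\theta)\le K\sqrt{2/\varepsilon}\ V^a_{c_\varepsilon N^{-\varepsilon}s}(\theta-a).$$

(iii) Split the observation into three at level $s\sqrt3\le2\sigma$, and use the first to compute $\hat\theta$. Apply Theorem 4.2 with $M=5$ and $\alpha=0.05$, noting that $10\sqrt{18}<43$ and $4e^{-5}<0.05$.

The last assertion follows by letting $\varepsilon\to0$ slowly enough. $\square$

# Part II. Applications

## 6. Oracle rates of projection structures

In this section $R$ is given by (1.1) for a finite family with $\dim\mathbb L_I\le\rho(I)$ and $\sum_Ie^{-\nu\rho(I)}\le C_\nu$. Constants may depend on $\nu$ and $C_\nu$.

### 6.1. The EBR and the $N^{1/4}$-radius

Belitser and Nurushev [4] construct two confidence balls. Both settings are instances of the VBR.

The ball with full coverage has rate $R+\sigma N^{1/4}$. For this rate, $\Theta_0=\mathbb R^N$ satisfies VBR$(\sigma,3)$ with the single subspace $\mathbb R^N$.

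The other ball uses their Condition (A3): any two spaces $\mathbb L_I,\mathbb L_J$ lie in some $\mathbb L_{I'}$ with $\rho(I')\le\rho(I)+\rho(J)$. Let $I_*$ minimize $\|\theta-\mathrm P_I\theta\|^2+\lambda\sigma^2\rho(I)$ for a fixed $\lambda\ge1$, and put $\rho_*=\rho(I_*)$. The EBR class consists of all $\theta$ with $\|\theta-\mathrm P_{I_*}\theta\|^2\le t\sigma^2(1+\rho_*)$.

**Proposition 6.1.** *Under (A3), the EBR class satisfies VBR$(c\sigma,C\sqrt{1+t})$.*

*Proof.* For every $a$, use the given subspaces with weights $1+\nu\rho(I)+(\log C_\nu)_+$. On the EBR class, $R^2(\theta)\le(1+t)\sigma^2(1+\rho_*)$. So only the case $\sigma^2\rho_*>16R^2(a)$ needs an argument.

Let $J$ attain the minimum in (1.1) at $a$, and take $I'$ from (A3) for the pair $I_*,J$. Then
$$\|(\mathrm P_{I'}-\mathrm P_J)\theta\|^2\ge\|\mathrm P_{I_*}\theta\|^2-\|\mathrm P_J\theta\|^2\ge\sigma^2(\rho_*-\rho(J))\ge\tfrac{15}{16}\sigma^2\rho_* .$$
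Since $\|(\mathrm P_{I'}-\mathrm P_J)a\|\le R(a)$, we get $\|\mathrm P_{I'}(\theta-a)\|\ge\sigma\sqrt{\rho_*}/2$. Finally, $\tau(I')\le C\rho_*$. $\square$

### 6.2. Star-shaped classes

Suppose that $\Theta_0$ is star-shaped about the origin. Examples are all unions of subspaces, such as sparse regression with any design or biclustering, all cones of shape restrictions, and all norm balls. For these classes the whole loss can be moved to the radius.

**Corollary 6.2.** *For star-shaped $\Theta_0$, PT$(\sigma,K)$ implies CB$(\sigma,C_\varepsilon N^\varepsilon K)$.*

*Proof.* Let $L\ge1$. By (1.1), $R(\theta/L)\le R(\theta)\le LR(\theta/L)$. Apply VBR$(s,K)$ to $\theta/L\in\Theta_0$, with center $a/L$. This gives
$$R(\theta)\le LK\max\{R(a),V^{a/L}_{Ls}(\theta-a)\}.$$
So VBR$(s,K)$ implies VBR$(Ls,LK)$. Use this between parts (ii) and (iii) of Theorem 4.3, with $L=43N^\varepsilon/c_\varepsilon$. $\square$

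## 7. Tolerant testing against arbitrary alternatives

**Corollary 7.1.** *Let $S\subseteq\mathbb R^N$ and $r>0$. Suppose that $0$ can be tested against $S+B(0,r)$ at noise level $\sigma$, with both errors at most $1/3$. Then the whole ball $B(0,\sqrt\varepsilon\,r/4)$ can be tested against $S$ at noise level $c_\varepsilon N^{-\varepsilon}\sigma/18$, with both errors at most $0.03$.*

*Proof.* Take the structure of Theorem 4.1. Every point of $S$ is at distance at least $r$ from $U$. Split the observation in two, and apply Lemma 5.6 with $a=0$ and $M=5$. With probability at least $0.97$, we have $\hat v(0)\ge\varepsilon r^2/8$ on $S$, and $\hat v(0)\le3\varepsilon r^2/32$ on the ball. $\square$

## 8. The enlargement cannot be dropped

If $\Theta_0^K$ is replaced by $\Theta_0$ in PT and CB, then PT no longer implies CB, even up to a small power of $N$.

Let $\sigma=1$, $N=n+n^2$, $r=n^{0.3}$ and $D=n^{0.4}$. The rate $R(\theta)=r+\|\theta\|$ satisfies (R) with $\hat\theta=0$. Let $\Theta_0$ consist of $m=\lfloor\exp(n^{0.9})\rfloor$ independent points $(h,u)$, where $h$ and $u$ are independent and uniform on the spheres of radii $r$ in $\mathbb R^n$ and $D$ in $\mathbb R^{n^2}$. With probability tending to one, the $h$'s are $r$-separated and the $u$'s are $D$-separated.

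*Pointwise tests exist.* Fix $a$. All points of $\Theta_0$, except at most one, differ from $a$ by at least $r/2\gg n^{1/4}$ in the first block. A chi-square test on that block detects them. A linear test detects the remaining point if it is farther than $R(a)$ from $a$.

*No confidence ball exists.* Let $s=n^{-0.01}$ and $K=n^{0.01}$. Compare the likelihood ratios of the uniform priors on $\Theta_0$ and on the product of the spheres. Their expected squared distance in $L^2(\mathbb P^s_0)$ is at most $e^{(r^2+D^2)/s^2}/m\to0$. The mixture over the second sphere has chi-square divergence at most $e^{D^4/(2n^2s^4)}-1\to0$ from pure noise. So, for a typical $\Theta_0$, the mixture over $\Theta_0$ is within $o(1)$ in total variation of the mixture over the points $(h,0)$, at which $R=2r$.

Suppose a ball had the two required properties. For $\theta$ uniform on $\Theta_0$, it would cover $\theta$ and have radius at most $2Kr=o(D)$ with probability at least $0.8-o(1)$. It would then identify $\theta$. This contradicts Fano's inequality, because
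$$\mathsf I(\theta;Y)\le\frac{r^2+D^2}{2s^2}=o(\log m).$$

## References

1. P. Abdalla, G. Paouris and R. Vershynin. On the geometry of Gaussian mean shift detection. arXiv:2611.14264, 2026.
2. Y. Baraud. Confidence balls in Gaussian regression. *Ann. Statist.* 32, 2004.
3. Y. Baraud, S. Huet and B. Laurent. Adaptive tests of linear hypotheses by model selection. *Ann. Statist.* 31, 2003.
4. E. Belitser and N. Nurushev. General framework for projection structures. arXiv preprint, 2019.
5. I. Benjamini, G. Kalai and O. Schramm. Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* 90, 1999.
6. L. Birgé and P. Massart. Gaussian model selection. *J. Eur. Math. Soc.* 3, 2001.
7. A. D. Bull. Honest adaptive confidence bands and self-similar functions. *Electron. J. Stat.* 6, 2012.
8. A. Carpentier, O. Klopp, M. Löffler and R. Nickl. Adaptive confidence sets for matrix completion. *Bernoulli* 24, 2018.
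9. I. Castillo and B. Szabó. Spike and slab empirical Bayes sparse credible sets. *Bernoulli* 26, 2020.
10. A. De, S. Nadimpalli and R. A. Servedio. Convex influences. arXiv:2109.03107, 2021.
11. E. Giné and R. Nickl. Confidence bands in density estimation. *Ann. Statist.* 38, 2010.
12. D. Guo, S. Shamai and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51, 2005.
13. M. Hoffmann and R. Nickl. On adaptive inference and confidence bands. *Ann. Statist.* 39, 2011.
14. Z. Jia and Y. Polyanskiy. Testing and estimation in orthosymmetric Gaussian sequence model. arXiv:2507.16734, 2025.
15. L. Kania, T. Manole, L. Wasserman and S. Balakrishnan. Testing imprecise hypotheses. arXiv:2510.20717, 2025.
16. K.-C. Li. Honest confidence regions for nonparametric regression. *Ann. Statist.* 17, 1989.
17. R. Nickl and B. Szabó. A sharp adaptive confidence ball for self-similar functions. *Stochastic Process. Appl.* 126, 2016.
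18. J. Robins and A. van der Vaart. Adaptive nonparametric confidence sets. *Ann. Statist.* 34, 2006.
19. B. Szabó, A. van der Vaart and H. van Zanten. Frequentist coverage of adaptive nonparametric Bayesian credible sets. *Ann. Statist.* 43, 2015.
20. M. Talagrand. How much are increasing sets positively correlated? *Combinatorica* 16, 1996.
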